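\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in, bottom=0.8in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MX}{\mathfrak{M}_{X}}
\newcommand{\MY}{\mathfrak{M}_{Y}}
\newcommand{\vir}{[\mathfrak{M}_{X}^{rel}]^{vir}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Relative $DT_{4}$ virtual cycles]{An elementary construction of \\ relative $DT_{4}$ virtual cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

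\begin{abstract}
Let $Y$ be a smooth anti-canonical divisor in a projective 4-fold $X$. Cao and Leung constructed relative $DT_{4}$ virtual cycles for stable bundles on $X$ in three separate cases, one of which rests on shifted symplectic geometry and derived manifolds. We give a single construction by classical methods. It covers all three cases, and only needs the moduli space on $Y$ to be smooth along the image of the restriction map.
\end{abstract}
\maketitle

\section{Introduction}
In their program on gauge theory in higher dimensions \cite{dt}, Donaldson and Thomas regarded a 4-fold with an anti-canonical divisor as the complex analogue of a 4-manifold with boundary. The invariants of the `boundary', a Calabi-Yau 3-fold, were constructed by Thomas \cite{th}. Those of a `closed manifold', a Calabi-Yau 4-fold, are the $DT_{4}$ invariants of Cao-Leung \cite{cl0}, Borisov-Joyce \cite{bj} and Oh-Thomas \cite{ot1}. The relative theory was begun by Cao and Leung \cite{cl}, whose main result (Theorem/Definition 1.2 there) is the existence of relative $DT_{4}$ virtual cycles for bundles. This paper gives a short proof of that result which uses no derived geometry. \\

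We fix a smooth connected complex projective 4-fold $X$ and a smooth divisor $Y=s^{-1}(0)$, $s\in\Gamma(X,K_{X}^{-1})$, so that $K_{X}=\mathcal{O}_{X}(-Y)$. As in the statement in \cite{cl}, we use trace-free endomorphisms, i.e. determinants are fixed (see Remark \ref{rmk det} for the other convention).

\begin{definition}(Cao-Leung \cite{cl})
A Gieseker moduli space $\MX$ of semi-stable sheaves on $X$ is called \emph{admissible} if all its points are slope-stable bundles, and $E\mapsto E|_{Y}$ defines a morphism $r:\MX\rightarrow\MY$ to a Gieseker moduli space of sheaves which are stable on (each component of) $Y$.
\end{definition}

Cao and Leung treat the following three situations.

\textbf{Case I}. $H^{1}(Y,End_{0}E|_{Y})=0$ for all $E\in\MX$. Here $\MX$ may be singular, and the cycle is taken from Borisov-Joyce's theory.

\textbf{Case II}. Both moduli spaces are smooth and $r$ is surjective.

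\textbf{Case III}. $\MX$ is smooth, $\MY$ is smooth near $r(\MX)$ and $r$ is injective.

In the last two cases, their cycle is the Euler class of the self-dual part of the quadratic bundle with fibers
\begin{equation}\label{ob}
Ob^{red}_{E}\triangleq\ker\big(H^{2}(X,End_{0}E)\rightarrow H^{2}(Y,End_{0}E|_{Y})\big),
\end{equation}
which in \textbf{Case II} is the whole obstruction bundle. We only use the feature which the three cases share.

\begin{theorem}\label{main}
Let $\MX$ be admissible, and assume that the scheme $\MY$ is smooth at every point of $r(\MX)$, as it is in each of \textbf{Cases I-III}. \\
(1) There is a canonical relative $DT_{4}$ virtual cycle (Definition \ref{def cycle})
\[ \vir\in H_{n}(\MX,\ZZ_{2}),\qquad n=h^{1}(Y,End_{0}E|_{Y})-\chi(X,End_{0}E), \]
where $n$ is constant on each connected component. \\
(2) If $\MX$ is smooth, it is Poincar\'{e} dual to the Euler class of the self-dual subbundle of $Ob^{red}$. \\
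(3) If $r$ has a relative orientation (Definition \ref{def ori}), then the cycle is defined over $\ZZ$, and (2) holds over $\ZZ$.
\end{theorem}

A relative orientation includes a square root of the determinant line bundle of $\MY$. In (3) this is the root $\det T\MY$, as in the proof of Proposition 6.2 of \cite{cl}. In \textbf{Case I} any root will do. In general another root twists the coefficients $\ZZ$ by a local system, which we determine in Proposition \ref{prop ori}. By (2), our cycle is that of \cite{cl} in \textbf{Cases II, III}. In \textbf{Case I}, the integral cycle is Borisov-Joyce's (Proposition \ref{prop bj}). That identification uses \cite{ot2}, and is not part of the proof of Theorem \ref{main}.

The construction is as follows. Let $F^{1}\xrightarrow{d}F^{2}\rightarrow F^{3}$ be a complex of vector bundles on $\MX$ computing $H^{*}(X,End_{0}E)$, and let $\sigma:F^{2*}\rightarrow F^{2}$ be a symmetric map inducing multiplication by $s$. Then the symmetric matrix
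\[ q=\begin{pmatrix}0&d^{*}\\ d&\sigma\end{pmatrix}:F^{1}\oplus F^{2*}\longrightarrow F^{1*}\oplus F^{2} \]
has constant rank, so its image $V$ is a quadratic bundle (Lemma \ref{lem V}). By the transgression formula of Chern-Weil theory, the obstruction cone $C\subseteq F^{2}$ lies in $V$ and is isotropic (Lemma \ref{lem iso}). We cap $[C]$ with the Thom class of the self-dual part of $V$. \\

The earlier constructions known to us which allow both a divisor $Y$ and a singular $\MX$ go through derived algebraic geometry. In \cite{cl}, a $(-2)$-shifted symplectic structure comes from Pantev-To\"{e}n-Vaqui\'{e}-Vezzosi \cite{ptvv} and Calaque \cite{calaque}, local models come from the Darboux theorem of Brav-Bussi-Joyce \cite{bbj}, and these are glued to a derived manifold \cite{bj} (see Karpov \cite{karpov} for an analytic version). Oh-Thomas \cite{ot1} replace the gluing by an isotropic cone. They still use the Darboux theorem to prove isotropy, and they invert $2$, which Theorem \ref{main} does not permit. Their method has been extended to relative settings, for much more general sheaves, by Park \cite{park}, Cao-Zhao-Zhou \cite{czz} and, in $K$-theory, Choa-Oh \cite{co}. The last paper also reports a general construction of Lagrangian classes announced by Khan-Kinjo-Park-Safronov.

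The closest work to ours is that of Oh and Thomas. The use of the cone $C$ is from \cite{ot1}, and the Thom class formula is the expression for Borisov-Joyce's cycle found in \cite{ot2}, which we take as a definition. The Chern-Weil argument goes back to \cite{dt}, and was used for Kuranishi maps on compact Calabi-Yau 4-folds in Theorem 10.7 of \cite{cl0}. Testing a normal cone on arcs is an idea of Behrend-Fantechi \cite{bf} (see also Kiem-Li \cite{kl}). The matrix $q$ is a differential in a mapping cone, as in Ranicki's boundary of a symmetric complex \cite{ranicki}. What we add is that, on arcs, the Chern-Weil argument works relative to $Y$ and replaces the Darboux theorem, and that the image of $q$ replaces self-dual resolutions in all cases at once. No result of \cite{cl} is used.

\section{Review of classical facts}
We write $M$ for a connected component of $\MX$, which is a projective scheme, and $\g_{E}=End_{0}E$. The hypotheses of Theorem \ref{main} are in force throughout.

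\subsection{Some facts on quadratic bundles}
A \emph{quadratic bundle} is a continuous complex vector bundle $V$ with a non-degenerate symmetric bilinear form $Q$. For instance, if $q:W\rightarrow W^{*}$ is symmetric and of constant rank, then $\im q\cong W/\ker q$ is a quadratic bundle, with
\begin{equation}\label{image form}
Q(qw,v)=\langle w,v\rangle,\qquad w\in W,\ v\in\im q.
\end{equation}
Let $m=\rk V$. A \emph{self-dual subbundle} is a real subbundle $V_{+}\subseteq V$ of real rank $m$ on which $Q$ is real and positive definite. Such subbundles exist and are unique up to homotopy, as $O(m,\CC)/O(m)$ is contractible. By an orientation of $V$ we mean one of $V_{+}$ (a sign, if $m=0$).

Let $p:V=V_{+}\oplus iV_{+}\rightarrow V_{+}$ be the projection. For $v=v_{1}+iv_{2}$ we have $\mathrm{Re}\,Q(v,v)=|v_{1}|^{2}-|v_{2}|^{2}$, so
\begin{equation}\label{no zero}
Q(v,v)=0\ \textrm{ and }\ p(v)=0\quad\Longrightarrow\quad v=0.
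\end{equation}
In particular $p$ is injective on any isotropic subbundle $K$. As $v=p(v)-ip(iv)$, the orthogonal complement of $p(K)$ in $V_{+}$ lies in $K^{\perp}$. It is positive definite of rank $m-2\rk K$, so it gives a self-dual subbundle of $K^{\perp}/K$. Thus
\begin{equation}\label{reduction}
V_{+}=p(K)\oplus(K^{\perp}/K)_{+}.
\end{equation}
We give $p(K)\cong K$ the complex orientation, and so identify orientations of $V$ with those of $K^{\perp}/K$.

\subsection{Some facts on deformations of bundles}
Let $E\in M$. Since stable bundles are simple, $H^{0}$ vanishes for $\g_{E}$, for its subsheaf $\g_{E}\otimes K_{X}$, and for $\g_{E}|_{Y}$. By Serre duality their top cohomology groups vanish too. The sequence $0\rightarrow\g_{E}\otimes K_{X}\xrightarrow{s}\g_{E}\rightarrow\g_{E}|_{Y}\rightarrow0$ gives an exact sequence
\[ 0\rightarrow H^{3}(X,\g_{E})^{*}\rightarrow H^{1}(X,\g_{E})\rightarrow H^{1}(Y,\g_{E}|_{Y})\rightarrow H^{2}(X,\g_{E})^{*}\xrightarrow{\ s\ }Ob^{red}_{E}\rightarrow0, \]
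where $H^{i}(X,\g_{E})^{*}=H^{4-i}(X,\g_{E}\otimes K_{X})$. Hence
\begin{equation}\label{dim}
2h^{1}(X,\g_{E})-\dim Ob^{red}_{E}=h^{1}(Y,\g_{E}|_{Y})-\chi(X,\g_{E})=n.
\end{equation}
This is constant on $M$, because $\MY$ is smooth along $r(M)$. The map $s:H^{2}(X,\g_{E})^{*}\rightarrow H^{2}(X,\g_{E})$ is symmetric, so by (\ref{image form}) its image $Ob^{red}_{E}$ has the non-degenerate form $Q(s\xi,s\xi')=\langle\xi,s\xi'\rangle$.

We recall the Dolbeault description of obstructions (see \cite{manetti}). A deformation of $E$ over $\CC[t]/(t^{k})$, $k\geq1$, is given by an operator $\dbar+a$, where $a=\sum_{0<i<k}a_{i}t^{i}$ and $a_{i}\in A^{0,1}(X,\g_{E})$, such that
\begin{equation}\label{mc}
R\triangleq\dbar a+a\wedge a=\omega\,t^{k}+O(t^{k+1}).
\end{equation}
The class $[\omega]\in H^{2}(X,\g_{E})$ is the obstruction to extending it over $\CC[t]/(t^{k+1})$. We call such classes \emph{curvilinear obstructions}. The same description applies on $Y$. There all obstructions vanish, as the completed local ring of $\MY$ at $E|_{Y}$ is smooth and pro-represents the deformation functor (\cite{hl}, Section 4.5).

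\subsection{Some facts on obstruction cones}
There is a universal projective bundle on $M\times X$, so the $\g_{E}$ form a vector bundle $\g$. Let $\pi:M\times X\rightarrow M$ be the projection. The complex $R\pi_{*}\g$ is perfect, and its fibers have cohomology in degrees $1,2,3$ only. As $M$ is projective, it has a \emph{resolution}, i.e. a complex of vector bundles
\[ F=\big(F^{1}\xrightarrow{\ d\ }F^{2}\xrightarrow{\ d'\ }F^{3}\big) \]
with an isomorphism $F\cong R\pi_{*}\g$ in the derived category. By Serre duality, the transposed complex $F^{\dag}=(F^{3*}\rightarrow F^{2*}\xrightarrow{d^{*}}F^{1*})$, in degrees $1,2,3$, represents $R\pi_{*}(\g\otimes K_{X})$.

\begin{lemma}\label{lem roof}
Let $A,B$ be complexes of vector bundles on $M$ in degrees $1,2,3$. Any morphism $A\rightarrow B$ in the derived category is given by chain maps $A\xleftarrow{\sim}G\rightarrow B$, with $G$ of the same kind. For an isomorphism, both maps can be taken surjective in each degree.
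\end{lemma}
\begin{proof}
As $M$ is projective, there is such a diagram with $G$ a bounded above complex of vector bundles. Replace $G$ by $\tau^{\geq1}\tau^{\leq3}G$, whose terms are locally free because $G$ has Tor-amplitude $[1,3]$. For the last claim, add to $G$ the acyclic complexes $A^{i}\xrightarrow{1}A^{i}$ in degrees $i,i+1$ ($i=1,2$), mapped to $A$ in the obvious way and to $B$ by zero. The image in $A$ now contains $A^{1}$, $A^{2}$ and the coboundaries in $A^{3}$, and it surjects onto $\mathcal{H}^{3}(A)$, so it is all of $A$. Do the same for $B$.
\end{proof}

We use two standard results, which hold for any smooth projective $X$. First, the trace-free Atiyah class, which depends only on the universal projective bundle, defines an obstruction theory $\phi:(R\pi_{*}\g)^{\vee}[-1]\rightarrow\mathbb{L}_{M}$. It sends the obstruction to extending a map to $M$ to the usual obstruction class of the corresponding bundle, up to sign (Illusie \cite{illusie}, IV.3.1; Huybrechts-Thomas \cite{ht}, Theorem 4.1). Its restriction to the subcomplex $F^{2*}\rightarrow F^{1*}$ is therefore a perfect obstruction theory.

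Second, by Behrend-Fantechi (\cite{bf}, Sections 4, 5), such a theory embeds the intrinsic normal cone of $M$ in $[F^{2}/F^{1}]$. Its preimage is a closed subcone
\[ C\subseteq F^{2}\quad\textrm{of pure dimension }\rk F^{1}, \]
the \emph{obstruction cone}. Locally, embed $M$ in a smooth affine variety $U$ with ideal $I$, and represent $\phi$ by a chain map with component $\varphi:F^{2*}\rightarrow I/I^{2}$. Then $C$ is the image of
\begin{equation}\label{local cone}
C_{M/U}\times_{M}F^{1}\rightarrow F^{2},\qquad(w,x)\mapsto w\circ\varphi+dx,
\end{equation}
where $C_{M/U}$ is the normal cone.

\begin{lemma}(cf. \cite{bf}, Proposition 4.7)\label{lem arc}
Every $v\in C_{E}$ is a cocycle, and its class in $H^{2}(X,\g_{E})$ is a curvilinear obstruction, up to sign.
\end{lemma}
\begin{proof}
Write $v=w\circ\varphi+dx$. This is a cocycle because $\varphi\circ d'^{*}=0$. The normal cone is the fiber at $\lambda=0$ of $\mathrm{Spec}\,\mathcal{O}_{U}[\lambda,I/\lambda]$, which is flat over the $\lambda$-line. So $w$ is the origin of a formal arc on which $\lambda=t^{k}$ for some $k\geq1$. Its image $u(t)$ in $U$ satisfies $f(u(t))=w(f)t^{k}+O(t^{k+1})$ for all $f\in I$. This says that $u$ maps to $M$ modulo $t^{k}$, and that $w$ is the obstruction to extending this map modulo $t^{k+1}$. Now apply $\phi$.
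\end{proof}

\section{Relative $DT_{4}$ virtual cycles for stable bundles}

\subsection{Isotropy of curvilinear obstructions}
\begin{lemma}\label{lem iso}
Every curvilinear obstruction $[\omega]$ lies in $Ob^{red}_{E}$ and satisfies $Q([\omega],[\omega])=0$.
\end{lemma}
\begin{proof}
For a holomorphic bundle $G$ on $X$, let $A^{j}_{rel}(G)$ be the space of $G$-valued $(0,j)$-forms whose pull-back to $Y$ is zero. Pull-back is a surjection from the Dolbeault resolution of $G$ to that of $G|_{Y}$, so its kernel is a fine resolution of $G(-Y)$. Thus $A^{\bullet}_{rel}(G)$ computes $H^{*}(X,G\otimes K_{X})$. Its inclusion in $A^{0,\bullet}(X,G)$ induces $s$, and the product
\[ \tr(\cdot\wedge\cdot):A^{2}_{rel}(\g_{E})\otimes A^{0,2}(X,\g_{E})\rightarrow A^{4}_{rel}(\mathcal{O}_{X}) \]
induces the Serre pairing, with values in $H^{4}(X,K_{X})=\CC$.

Take $a$ as in (\ref{mc}). As $E|_{Y}$ is unobstructed, we can add terms of order $\geq k$ to $a|_{Y}$ to get a formal power series solution of $\dbar a+a\wedge a=0$ on $Y$. Extend these terms to smooth forms on $X$ and add them to $a$. This changes $\omega$ by the exact form $\dbar a_{k}$, and now all coefficients of $R$ lie in $A^{2}_{rel}(\g_{E})$. In particular, the closed form $\omega$ defines $\xi\in H^{2}(X,\g_{E}\otimes K_{X})$ with $s\xi=[\omega]$. So $[\omega]\in Ob^{red}_{E}$.

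From $\dot{R}=\dbar\dot{a}+[a,\dot{a}]$ and the Bianchi identity $\dbar R+[a,R]=0$, we get
\[ \frac{d}{dt}\tr(R\wedge R)=2\,\dbar\tr(\dot{a}\wedge R). \]
The coefficients of $\tr(\dot{a}\wedge R)$ lie in $A^{3}_{rel}(\mathcal{O}_{X})$, and the coefficient of $t^{2k-1}$ on the left is $2k\tr(\omega\wedge\omega)$. So $\tr(\omega\wedge\omega)$ is exact in $A^{\bullet}_{rel}(\mathcal{O}_{X})$, i.e. $\langle\xi,s\xi\rangle=0$.
\end{proof}

\subsection{A quadratic bundle containing the cone}
\begin{definition}
A \emph{lift of $s$} to a resolution $F$ is a continuous symmetric bundle map $\sigma:F^{2*}\rightarrow F^{2}$ such that, for every $E\in M$ and every $\xi\in F^{2*}_{E}$ with $d^{*}\xi=0$, the vector $\sigma\xi$ is a cocycle of class $s[\xi]$.
\end{definition}
The lifts to a given resolution form a convex set.

\begin{lemma}\label{lem lift}
For some resolution $F$, the morphism $s:R\pi_{*}(\g\otimes K_{X})\rightarrow R\pi_{*}\g$ is represented by an algebraic chain map $(\sigma^{1},\sigma,\sigma^{3}):F^{\dag}\rightarrow F$ equal to its transpose. In particular $\sigma$ is a lift of $s$.
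\end{lemma}
\begin{proof}
Take any resolution $F_{0}$, and write $s$ as $F_{0}^{\dag}\xleftarrow{\sim}G\rightarrow F_{0}$ by Lemma \ref{lem roof}. Put $F=G^{\dag}$. The transpose of the first arrow is a quasi-isomorphism $F_{0}\rightarrow F$, and the composite $F^{\dag}=G\rightarrow F_{0}\rightarrow F$ represents $s$. Its transpose represents $s$ too, since $s$ is adjoint to the cup product induced by the symmetric pairing $\g(-Y)\otimes\g(-Y)\xrightarrow{\tr}\mathcal{O}(-2Y)\subseteq\mathcal{O}(-Y)$. Take the average of the two.
\end{proof}

Given any resolution $F$ with a lift $\sigma$, we define the symmetric map
\[ q:F^{1}\oplus F^{2*}\rightarrow F^{1*}\oplus F^{2},\qquad q(x,\xi)=(d^{*}\xi,\ dx+\sigma\xi). \]
We set $V_{E}=\im q_{E}$, with the form (\ref{image form}), and $K_{E}=d(F^{1}_{E})\subseteq V_{E}$.

\begin{lemma}\label{lem V}
(i) $K_{E}^{\perp}$ is the space of cocycles in $F^{2}_{E}$ with class in $Ob^{red}_{E}$, and the map $K_{E}^{\perp}\rightarrow Ob^{red}_{E}$ preserves $Q$. Hence $K_{E}$ is isotropic and $K_{E}^{\perp}/K_{E}=Ob^{red}_{E}$. \\
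(ii) The spaces $V_{E}$ form a quadratic bundle $V$ of rank $m=2\rk F^{1}-n$. \\
(iii) Every point of $C$ is an isotropic vector of $V$.
\end{lemma}
\begin{proof}
(i) For $(\lambda,v)\in V_{E}$ we have $Q(q(x,0),(\lambda,v))=\lambda(x)$. So $K_{E}^{\perp}$ consists of the vectors $q(x,\xi)$ with $d^{*}\xi=0$. These are the cocycles $dx+\sigma\xi$, of class $s[\xi]$, and every cocycle with class in $Ob^{red}_{E}=\im s$ has this form. Two such vectors pair to $\langle\xi,dx'+\sigma\xi'\rangle=\langle[\xi],s[\xi']\rangle$, as required.

(ii) We have $\dim K_{E}=\rk F^{1}-h^{1}(X,\g_{E})$. By (i) and (\ref{dim}),
\[ \dim V_{E}=2\dim K_{E}+\dim Ob^{red}_{E}=2\rk F^{1}-n, \]
so $q$ has constant rank.

(iii) This follows from (i) and Lemmas \ref{lem arc}, \ref{lem iso}.
\end{proof}

\subsection{Definition of the virtual cycle}
We choose a self-dual subbundle $V_{+}\subseteq V$, and denote its orientation local system, with stalks isomorphic to $\ZZ$, by $\ori$. By (\ref{reduction}) and Lemma \ref{lem V}(i), the two generators of $\ori_{E}$ are the two orientations of $Ob^{red}_{E}$. Let $\tau\in H^{m}(V_{+},V_{+}\backslash M;\ori)$ be the Thom class. By Lemma \ref{lem V}(iii) and (\ref{no zero}), $p$ restricts to a map of pairs $(C,C\backslash M)\rightarrow(V_{+},V_{+}\backslash M)$. The scheme $C$ has a fundamental class $[C]$ in Borel-Moore homology, of degree $2\rk F^{1}=m+n$. As $M$ is compact, we have the cap product (see \cite{fulton}, Section 19.1)
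\[ H^{m}(C,C\backslash M;\ori)\otimes H^{BM}_{m+n}(C,\ZZ)\rightarrow H_{n}(M,\ori). \]

\begin{definition}\label{def cycle}
On the component $M$, the \emph{relative $DT_{4}$ virtual cycle} is
\[ \vir\triangleq p^{*}\tau\cap[C]\in H_{n}(M,\ori). \]
We use the same notation for its reduction modulo $2$, which lies in $H_{n}(M,\ZZ_{2})$.
\end{definition}

\begin{proposition}\label{prop indep}
The local system $\ori$ and the class $\vir$ are independent of $F$, $\sigma$ and $V_{+}$. Here stalks of $\ori$ for different choices are identified through $Ob^{red}_{E}$.
\end{proposition}
\begin{proof}
We first fix $F$. Join two lifts by a segment. Lemma \ref{lem V} gives a quadratic bundle over $M\times[0,1]$ in which $C\times[0,1]$ is isotropic, and self-dual subbundles given at the two ends extend over $M\times[0,1]$. The spaces $K_{E}\subseteq K_{E}^{\perp}$ and the form on them are constant along the segment. So transport along $[0,1]$ is the stated identification of stalks, and it identifies the two classes $p^{*}\tau$.

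Next we change $F$. By Lemma \ref{lem roof} applied to the transposes, any two resolutions embed in a third, as subbundles in each degree. So it is enough to compare $F$ with $\widetilde{F}\supseteq F$, where $P=\widetilde{F}/F$ is an acyclic complex of vector bundles. As a complex of continuous bundles, $P$ is a sum of two-term complexes whose differentials are isomorphisms. Lifting their first terms gives a continuous splitting of complexes $\widetilde{F}=F\oplus P$. We use the lift $\sigma\oplus0$ and put $L=d(P^{1})$. Then
\[ \widetilde{V}=V\oplus H,\qquad\widetilde{K}_{E}=K_{E}\oplus L_{E},\qquad\widetilde{C}=C\oplus L, \]
where $H=P^{1*}\oplus L$ contains $L$ as an isotropic subbundle of half rank, and the last equality follows from (\ref{local cone}). Take $\widetilde{V}_{+}=V_{+}\oplus H_{+}$. By (\ref{reduction}), $p$ maps $L$ isomorphically onto $H_{+}$. So the local systems agree, and the pull-back of the Thom class of $\widetilde{V}_{+}$ is $p^{*}\tau\cup\tau_{L}$, with $\tau_{L}$ the Thom class of the complex bundle $L$.

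It remains to see that $\tau_{L}\cap[\widetilde{C}]=[C]$. This is an identity in top degree, so it can be checked locally. Locally the splitting is linearly homotopic to an algebraic one, for which $\widetilde{C}=C\times_{M}L$ as schemes and the identity is clear.
\end{proof}

This proves Theorem \ref{main}(1). The next statement proves (2).

\begin{proposition}\label{prop smooth}
If $M$ is smooth, then $Ob^{red}$ is a quadratic bundle, and
\[ \vir=e(Ob^{red}_{+})\cap[M]\in H_{n}(M,\ori). \]
\end{proposition}
\begin{proof}
As $\ker d_{E}=T_{E}M$ has constant dimension, $K$ is a subbundle of $V$, and $Ob^{red}=K^{\perp}/K$ is a quadratic bundle. Taking $U=M$ in (\ref{local cone}) gives $C=K$. In (\ref{reduction}), $p$ maps $K$ isomorphically to the first summand and by zero to the second. Hence $p^{*}\tau=e(Ob^{red}_{+})\cup\tau_{K}$, and $\tau_{K}\cap[K]=[M]$.
\end{proof}

\begin{remark}\label{rmk det}
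If determinants are allowed to vary, one uses $EndE=\g_{E}\oplus\mathcal{O}_{X}$ in place of $\g_{E}$, and
$R\pi_{*}\g\oplus\bigoplus_{i=1}^{3}H^{i}(\mathcal{O}_{X})\otimes\mathcal{O}_{M}[-i]$ in place of $R\pi_{*}\g$ (note that $H^{4}(\mathcal{O}_{X})=0$). Lemma \ref{lem iso} holds with the same proof. The new summands are constant, so they add a constant to $n$ and a trivial quadratic bundle to $V$. They do not change any determinant line bundle below, and the other arguments are unaffected.
\end{remark}

\section{Appendix on relative orientations}
Let $\mathcal{L}_{X}$ and $\mathcal{L}_{Y}$ be the determinant line bundles of $\MX$ and $\MY$, with fibers $\det H^{odd}\otimes(\det H^{even})^{-1}$, where $H^{*}$ denotes the self-extension groups of the sheaf. The trace part is constant, so for any resolution
\[ \mathcal{L}_{X}\cong\det F^{1}\otimes\det F^{2*}\otimes\det F^{3}. \]

\begin{definition}(Cao-Leung \cite{cl})\label{def ori}
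A \emph{relative orientation} of $r$ is a pair $(\mathcal{L}_{Y}^{1/2},\theta)$. Here $\mathcal{L}_{Y}^{1/2}$ is a square root of $\mathcal{L}_{Y}$ on the reduced scheme $\MY^{red}$, and $\theta:\mathcal{L}_{X}\cong r^{*}\mathcal{L}_{Y}^{1/2}$ is an isomorphism on $\MX^{red}$ whose square is the canonical isomorphism $\mathcal{L}_{X}^{2}\cong r^{*}\mathcal{L}_{Y}$.
\end{definition}

Let $T$ be the tangent bundle of the smooth locus of $\MY$. Near $r(\MX)$, Serre duality gives $\mathcal{L}_{Y}\cong(\det T)^{2}$. So the square of $\epsilon\triangleq\mathcal{L}_{Y}^{1/2}\otimes(\det T)^{-1}$ is trivialized, and the local sections of $\epsilon$ with square $1$ generate a local system $\ZZ_{\epsilon}$. We have $r^{*}\ZZ_{\epsilon}\cong\ZZ$ for the root $\det T$. In \textbf{Case I} this holds for every root, as $r(\MX)$ is finite. Therefore the following proposition, with Definition \ref{def cycle} and Proposition \ref{prop smooth}, proves Theorem \ref{main}(3).

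\begin{proposition}\label{prop ori}
If $(\mathcal{L}_{Y}^{1/2},\theta)$ is a relative orientation, then $\ori\cong r^{*}\ZZ_{\epsilon}$.
\end{proposition}
\begin{proof}
We take $F$ and $\sigma$ from Lemma \ref{lem lift}. After a change of sign on $F^{1*}$, the mapping cone of $F^{\dag}\rightarrow F$ is
\begin{equation}\label{mapping cone}
F^{3*}\xrightarrow{(\sigma^{1},-d'^{*})}F^{1}\oplus F^{2*}\xrightarrow{\ q\ }F^{1*}\oplus F^{2}\xrightarrow{(-\sigma^{3},\,d')}F^{3},
\end{equation}
in degrees $0,\dots,3$. It represents $R\pi_{*}(\g|_{M\times Y})$, whose fibers have cohomology $0,T,T^{*},0$. So over $M^{red}$ all kernels and images in (\ref{mapping cone}) are algebraic subbundles, and we have an exact sequence $0\rightarrow F^{3*}\rightarrow\ker q\rightarrow r^{*}T\rightarrow0$. As $V=(F^{1}\oplus F^{2*})/\ker q$, we obtain algebraic isomorphisms
\[ \det V\cong\mathcal{L}_{X}\otimes r^{*}(\det T)^{-1}\overset{\theta}{\cong}r^{*}\epsilon. \]
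Both $\det V$ and $r^{*}\epsilon$ carry non-degenerate algebraic quadratic forms. Their ratio is a nowhere zero regular function on $M^{red}$, which is connected and projective, so it is constant. After rescaling, the isomorphism is thus an isometry. The vectors of square $1$ in $\det V$ are $\pm e_{1}\wedge\dots\wedge e_{m}$, for an orthonormal basis $(e_{i})$ of $V_{+}$. These are the orientations of $V_{+}$, and they now correspond to the generators of $r^{*}\ZZ_{\epsilon}$.
\end{proof}

On each connected component there are two such isomorphisms, just as there are two choices $\pm\theta$. They give opposite integral cycles, and which one is assigned to $\theta$ is a sign convention.

\section{Appendix on the comparison with Borisov-Joyce's cycle}
Nothing above depends on this section. In \textbf{Case I}, the cycle of \cite{cl} is Borisov-Joyce's cycle for a $(-2)$-shifted symplectic structure whose underlying pairing is Serre duality, combined with the isomorphism $s$.

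\begin{theorem}(Oh-Thomas \cite{ot2}, Introduction and Section 7)\label{thm ot}
Let $M$ be an oriented projective $(-2)$-shifted symplectic derived scheme. Represent its tangent complex, with its pairing, by a self-dual complex of vector bundles $B\rightarrow V\rightarrow B^{*}$, and let $C'\subseteq V$ be the obstruction cone. Then Borisov-Joyce's cycle is the intersection of $C'$ with $iV_{+}$, in $H_{*}(M,\ZZ)$.
\end{theorem}

\begin{proposition}\label{prop bj}
In \textbf{Case I}, if $r$ has a relative orientation, then $\vir\in H_{n}(M,\ZZ)$ is Borisov-Joyce's cycle, up to the sign convention for orientations.
\end{proposition}
\begin{proof}
The complex (\ref{mapping cone}) is now exact, so $V$ is an algebraic quadratic bundle on the scheme $M$. Consider
\[ F'=\big(F^{1}\xrightarrow{q(\cdot,0)}V\xrightarrow{pr_{1}}F^{1*}\big),\qquad\rho=(1,pr_{2},\sigma^{3}):F'\rightarrow F. \]
The complex $F'$ is self-dual by (\ref{image form}). The chain map $\rho$ is an isomorphism on the cohomology of each fiber: this is clear in degree $1$, it is Lemma \ref{lem V}(i) in degree $2$, and in degree $3$ it induces $s$. The adjoint of $pr_{2}$ is $\xi\mapsto q(0,\xi)$, so $\rho\circ\rho^{\dag}=(\sigma^{1},\sigma,\sigma^{3})$. Thus the self-duality of $F'$ is the one given by $s$.

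The obstruction cone $C'$ of $F'$ lies in $\ker pr_{1}\subseteq F^{2}$. It is mapped isomorphically to $C$ by $pr_{2}$, as both are $F^{1}$-torsors over the intrinsic normal cone. So $C'=C$. The intersection of $C$ with $iV_{+}=\ker p$ is $p^{*}\tau\cap[C]$, and Theorem \ref{thm ot} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bf} K. Behrend and B. Fantechi, \textit{The intrinsic normal cone}, Invent. Math. 128 (1997), 45-88.
\bibitem{bj} D. Borisov and D. Joyce, \textit{Virtual fundamental classes for moduli spaces of sheaves on Calabi-Yau four-folds}, Geom. Topol. 21 (2017), 3231-3311.
\bibitem{bbj} C. Brav, V. Bussi and D. Joyce, \textit{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019), 399-443.
\bibitem{calaque} D. Calaque, \textit{Lagrangian structures on mapping stacks and semi-classical TFTs}, arXiv:1306.3235, 2013.
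\bibitem{cl0} Y. Cao and N. C. Leung, \textit{Donaldson-Thomas theory for Calabi-Yau 4-folds}, arXiv:1407.7659, 2014.
\bibitem{cl} Y. Cao and N. C. Leung, \textit{Relative Donaldson-Thomas theory for Calabi-Yau 4-folds}, arXiv:1502.04417, 2015.
\bibitem{czz} Y. Cao, G. Zhao and Z. Zhou, \textit{A degeneration formula of Donaldson-Thomas theory on local Calabi-Yau 4-folds}, arXiv:2402.16103, 2024.
\bibitem{co} D. Choa and J. Oh, \textit{Lagrangian classes in $K$-theory}, arXiv:2603.20660, 2026.
\bibitem{dt} S. K. Donaldson and R. P. Thomas, \textit{Gauge theory in higher dimensions}, in The Geometric Universe (Oxford, 1996), Oxford Univ. Press, 1998, 31-47.
\bibitem{fulton} W. Fulton, \textit{Intersection theory}, Springer-Verlag, Berlin, 1984.
\bibitem{hl} D. Huybrechts and M. Lehn, \textit{The geometry of moduli spaces of sheaves}, 2nd edition, Cambridge Univ. Press, 2010.
\bibitem{ht} D. Huybrechts and R. P. Thomas, \textit{Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. 346 (2010), 545-569.
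\bibitem{illusie} L. Illusie, \textit{Complexe cotangent et d\'{e}formations I}, Lecture Notes in Math. 239, Springer-Verlag, 1971.
\bibitem{karpov} I. Karpov, \textit{GW/PT-correspondence for CY 4-fold-II: Virtual classes}, arXiv:2611.03566, 2026.
\bibitem{kl} Y. H. Kiem and J. Li, \textit{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013), 1025-1050.
\bibitem{manetti} M. Manetti, \textit{Lie methods in deformation theory}, Springer Monographs in Mathematics, Springer, 2022.
\bibitem{ot1} J. Oh and R. P. Thomas, \textit{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023), 1333-1409.
\bibitem{ot2} J. Oh and R. P. Thomas, \textit{Complex Kuranishi structures and counting sheaves on Calabi-Yau 4-folds, II}, arXiv:2305.16441, 2023.
\bibitem{ptvv} T. Pantev, B. To\"{e}n, M. Vaqui\'{e} and G. Vezzosi, \textit{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'{E}tudes Sci. 117 (2013), 271-328.
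\bibitem{park} H. Park, \textit{Shifted symplectic pushforwards}, arXiv:2406.19192, 2024.
\bibitem{ranicki} A. Ranicki, \textit{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980), 87-192.
\bibitem{th} R. P. Thomas, \textit{A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000), 367-438.
\end{thebibliography}
\end{document}
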